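\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the finiteness threshold for outer automorphism groups of random right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Out}{Out}
\newcommand\gnp{G(n,p)}
\newcommand\OAG{\Out(A_\Gamma)}
\newcommand\Expect{\mathbb E}

\begin{document}
\maketitle

\begin{abstract}
Let $A_\Gamma$ be the right-angled Artin group of an Erd\H os--R\'enyi random graph with $n$ vertices and edge probability $p$.
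Matthew Day proved that $\OAG$ is asymptotically almost surely finite when $n\min(p,1-p)-\log n-\log\log n$ tends to $+\infty$, and infinite when it tends to $-\infty$.
We give a short proof of this result and of the two theorems on domination pairs and star-cut-vertices behind it, all at full strength.
The probabilistic argument is self-contained: it uses a few first moments, one variance and a geometric series.
It also shows that for every $p$, asymptotically almost surely, $\OAG$ is finite exactly when all valences lie between $2$ and $n-3$.
\end{abstract}

\section{Introduction}
A finite simplicial graph $\Gamma$ determines a \emph{right-angled Artin group} $A_\Gamma$, which has one generator for each vertex and one relation $ab=ba$ for each edge $ab$.
Whether its outer automorphism group $\OAG$ is finite can be read off from $\Gamma$, so the question can be asked of a random graph.

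Random right-angled Artin groups were introduced by Costa--Farber~\cite{CostaFarber}.
Charney--Farber~\cite{CharneyFarber} found a range of edge probabilities in which $\OAG$ is finite with probability tending to one, and Day~\cite{Day} found the exact thresholds.
The purpose of this paper is to prove Day's theorems by a much shorter route.

\subsection{Background}
Write $\st(a)$ for the \emph{star} of a vertex $a$, that is, $a$ together with its neighbors.
We call $a$ a \emph{star-cut-vertex} if the induced subgraph $\Gamma\setminus\st(a)$ has at least two components, and we call a graph without such vertices \emph{star $2$--connected}.
A component is \emph{nontrivial} if it has at least two vertices.

An ordered pair $(a,b)$ of distinct vertices is a \emph{domination pair}, and $a$ \emph{dominates} $b$, if no third vertex is adjacent to $b$ without being adjacent to $a$.
The pair is called \emph{adjacent} or \emph{non-adjacent} according to whether $ab$ is an edge.
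Two cases will come up repeatedly.
In a graph with at least two vertices, every vertex of valence $0$ or $1$ is dominated.
And if $\{b\}$ is a component of $\Gamma\setminus\st(a)$, then $a$ dominates $b$.

As in~\cite{Day}, the only group theory needed is the following consequence of Laurence's generating set for the automorphism group~\cite{Laurence}; see \cite[\S6]{CharneyFarber}.
\begin{fact}\label{fa:finite}
$\OAG$ is infinite precisely when $\Gamma$ has a domination pair or a star-cut-vertex.
\end{fact}

In the model $\gnp$, with $p=p(n)$, each pair among $n$ given vertices is joined independently with probability $p$.
A property holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$.
Throughout, we put
\[q=1-p,\qquad L=\log n+\log\log n,\]
and $\omega=\omega(n)$ denotes a sequence tending to $+\infty$.

Charney and Farber showed that there are a.a.s.\ no domination pairs when $npq-2\log n\to\infty$, and no star-cut-vertices when $p$ is a constant in $(1-1/\sqrt2,1)$.
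Most of the work in Day's sharpening concerns star-cut-vertices.
He computes the expected number of ways a star can cut off $k$ vertices, finds its limit for each fixed $k$, and sums over $k$ by dominated convergence.
The dominating sequence comes from two long optimizations in the variables $n$ and $p$.

We avoid that computation.
For $p\geq1/2$, a star-cut-vertex is detected by two vertices with no common neighbor outside the star, so there is no sum over $k$ at all.
For $p\leq 1/2$, we sum over $k$ \emph{before} averaging over the size of the star.
The sum is then bounded by a geometric series (Lemma~\ref{le:two}), and the average is given by the binomial theorem.
For domination pairs, one count of triangles and $4$--cycles covers the whole range of nonexistence.

Several ingredients are borrowed.
The duality in Lemma~\ref{le:dual} and the use of vertices of low valence to produce domination pairs are Day's, and our $4$--cycles are a variant of his domination diamonds.
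Summing over the possible stars with the binomial theorem appears in Charney--Farber.
Baik--Kim~\cite{BaikKim}, in their work on separating intersections of links, expose the edges at two vertices and bound the components of the remaining random graph; we do this at one vertex.
Counting components by spanning trees and counting vertices of given valence by the second moment are classical; see~\cite{Bollobas}.

\subsection{Statement of results}
The next three statements are Theorems~1.4 and~1.5 and Corollary~1.6 of~\cite{Day}, in the numbering of the arXiv version.

\begin{theorem}[Day]\label{th:dom}
Fix $C>0$. Each of the following holds a.a.s.\ for $\Gamma\in\gnp$.
\begin{enumerate}
\item If $n^2p\to0$, then no domination pair is adjacent.
\item If $np<L-\omega$, then $\Gamma$ has at least $C$ non-adjacent domination pairs.
\item If $np<L-\omega$ and $n^2p\to\infty$, then $\Gamma$ has at least $C$ adjacent domination pairs.
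\item If $n\min(p,q)>L+\omega$, then $\Gamma$ has no domination pair.
\item If $nq<L-\omega$, then $\Gamma$ has at least $C$ adjacent domination pairs.
\item If $nq<L-\omega$ and $n^2q\to\infty$, then $\Gamma$ has at least $C$ non-adjacent domination pairs.
\item If $n^2q\to0$, then no domination pair is non-adjacent.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) the expected number of edges tends to $0$.
Items (2) and (3) are in Proposition~\ref{pr:exist}, and (4) is Proposition~\ref{pr:nonexist}.
Lemma~\ref{le:dual} turns (1), (2) and (3) into (7), (5) and (6).
\end{proof}

\begin{theorem}[Day]\label{th:star}
Let $np>L+\omega$ and $\Gamma\in\gnp$.
Then a.a.s., for every vertex $a$, the graph $\Gamma\setminus\st(a)$ has at most one nontrivial component.
If in addition $nq\to0$ or $nq\to\infty$, then $\Gamma$ is a.a.s.\ star $2$--connected.
\end{theorem}

We prove this in \S\,\ref{se:sparse}. The threshold for finiteness follows at once.

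\begin{corollary}[Day]\label{co:main}
For $\Gamma\in\gnp$, the group $\OAG$ is a.a.s.\ finite if $n\min(p,q)>L+\omega$, and a.a.s.\ infinite if $n\min(p,q)<L-\omega$.
\end{corollary}

\begin{proof}
In the first case $nq\to\infty$, so Theorems~\ref{th:dom}(4) and~\ref{th:star} exclude both obstructions in Fact~\ref{fa:finite}.
In the second case Theorem~\ref{th:dom}(2) or (5) supplies a domination pair.
\end{proof}

\begin{remark}
The arXiv version of~\cite{Day} prints $+\omega$ in the second half of this corollary.
That is a misprint, since the two halves would then contradict each other.
\end{remark}

The same estimates give a criterion that needs no hypothesis on $p$.

\begin{corollary}\label{co:valence}
For any sequence $p$, a.a.s.\ $\Gamma\in\gnp$ has the following property: $\OAG$ is finite if and only if all valences of $\Gamma$ lie in $[2,n-3]$.
\end{corollary}

\begin{proof}
Let $E$ be the condition on valences; it says that neither $\Gamma$ nor its complement $\overline\Gamma$ has a vertex of valence at most $1$.
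If $E$ fails, then $\Gamma$ has a domination pair by Lemma~\ref{le:dual}, and $\OAG$ is infinite.

If $n\min(p,q)<\log n+\frac34\log\log n$, then $E$ fails a.a.s., by Proposition~\ref{pr:exist} applied to $\Gamma$ or $\overline\Gamma$.
Otherwise, Lemma~\ref{le:cycles} applied to $\Gamma$ or $\overline\Gamma$ shows that a.a.s.\ $E$ rules out domination pairs, and with them all one-vertex components of the graphs $\Gamma\setminus\st(a)$.
By Propositions~\ref{pr:dense} and~\ref{pr:sparse}, a.a.s.\ none of these graphs has two nontrivial components.
Now apply Fact~\ref{fa:finite}.
\end{proof}

\subsection{Conventions}
We write $x=np$, assume that $n$ is large, and use $1-t\leq e^{-t}$ without comment.
The notation $f\sim g$ means $f/g\to1$.
When we distinguish cases such as $p\leq1/2$ and $p>1/2$, we are splitting the values of $n$ into finitely many classes and taking the limit along each.

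\section{Domination pairs}
\subsection{Passing to the complement}
If $\Gamma\in\gnp$, then $\overline\Gamma$ is distributed as $G(n,q)$.

\begin{lemma}[Day]\label{le:dual}
The pair $(a,b)$ is an adjacent (respectively, non-adjacent) domination pair of $\Gamma$ if and only if $(b,a)$ is a non-adjacent (respectively, adjacent) domination pair of $\overline\Gamma$.
\end{lemma}

\begin{proof}
A third vertex is adjacent to $b$ but not $a$ in $\Gamma$ exactly when it is adjacent to $a$ but not $b$ in $\overline\Gamma$.
\end{proof}

\subsection{Existence}
For $d=0,1$, let $X_d$ count the vertices of valence $d$, and let $\lambda_d=\Expect(X_d)$. Thus
\[\lambda_0=nq^{n-1},\qquad \lambda_1=n(n-1)pq^{n-2}.\]

\begin{lemma}\label{le:var}
Let $d\in\{0,1\}$. If $p\to0$ and $\lambda_d\to\infty$, then a.a.s.\ $X_d\geq\lambda_d/2$.
\end{lemma}

\begin{proof}
Two given vertices are both isolated with probability $q^{2n-3}$.
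They both have valence $1$ with probability $pq^{2n-4}+q\big((n-2)pq^{n-3}\big)^2$, where the two terms correspond to their being adjacent or not.
Multiplying by $n(n-1)$ gives $\Expect(X_d(X_d-1))\leq\lambda_d+\lambda_d^2/q$ for both values of $d$.
Hence $\Var(X_d)\leq2\lambda_d+\lambda_d^2p/q=o(\lambda_d^2)$, and Chebyshev's inequality applies.
\end{proof}

\begin{proposition}\label{pr:exist}
Fix $C>0$ and let $np<L-\omega$.
Then a.a.s.\ $\Gamma$ has a vertex of valence at most $1$ and at least $C$ non-adjacent domination pairs.
If also $n^2p\to\infty$, then a.a.s.\ it has at least $C$ adjacent domination pairs.
\end{proposition}

\begin{proof}
We may decrease $\omega$ so that $\omega\leq\log\log n$. Since $np^2\to0$, we have $q^n\sim e^{-x}$.

We begin with the last assertion, so assume $n^2p\to\infty$.
The function $te^{-t}$ is at least $t/e$ on $[0,1]$ and decreases on $[1,\infty)$. Therefore
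\[\lambda_1\sim nxe^{-x}\geq\min\{n^2p/e,\ n(L-\omega)e^{\omega-L}\}\geq\min\{n^2p/e,\ e^\omega\}\to\infty.\]
So a.a.s.\ there are at least $\lambda_1/2$ vertices of valence $1$, and each is dominated by its neighbor.

For the first assertion there are two cases.
If $x\leq\frac12\log n$, then $\lambda_0\sim ne^{-x}\to\infty$.
So a.a.s.\ there is an isolated vertex, and it lies in $n-1$ non-adjacent domination pairs.

If $x>\frac12\log n$, then $n^2p\to\infty$, so as above $\lambda_1\to\infty$ and a.a.s.\ $X_1\geq\lambda_1/2$.
The expected number of vertices of valence $1$ whose neighbor also has valence $1$ is $\lambda_1q^{n-2}=o(\lambda_1)$.
By Markov's inequality, a.a.s.\ at least $\lambda_1/4$ vertices $b$ of valence $1$ remain after these are discarded.
The neighbor of such a $b$ has another neighbor $c$, and $(c,b)$ is a non-adjacent domination pair.
\end{proof}

\subsection{Nonexistence}

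\begin{lemma}\label{le:cycles}
If $p\leq1/2$ and $np\to\infty$, then a.a.s.\ no vertex of valence at least $2$ is dominated.
\end{lemma}

\begin{proof}
Suppose $a$ dominates a vertex $b$ of valence at least $2$.
If $a$ and $b$ are adjacent, they form a triangle with another neighbor of $b$.
If not, they form a $4$--cycle with two neighbors of $b$.
Either way we have a $j$--cycle through $a$ and $b$, with $j=3$ or $4$, such that none of the other $n-j$ vertices is adjacent to $b$ but not to $a$.
For a given ordered $j$--tuple these conditions involve disjoint sets of vertex pairs, so they hold with probability $p^j(1-pq)^{n-j}$.
Since $q\geq1/2$ and $jpq\leq1$, the probability that some tuple satisfies them is at most
\[\sum_{j=3,4}n^jp^j(1-pq)^{n-j}\leq(x^3+x^4)e^{1-x/2}\to0.\qedhere\]
\end{proof}

\begin{proposition}\label{pr:nonexist}
If $n\min(p,q)>L+\omega$, then a.a.s.\ $\Gamma$ has no domination pair.
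\end{proposition}

\begin{proof}
By Lemma~\ref{le:dual} we may assume $p\leq1/2$.
By Lemma~\ref{le:cycles} it then suffices to exclude vertices of valence $0$ and $1$.
As $(1+t)e^{-t}$ decreases for $t\geq0$, their expected number is
\[\lambda_0+\lambda_1\leq n(1+x)e^{1-x}\leq\frac{1+L+\omega}{\log n}\,e^{1-\omega}\to0.\qedhere\]
\end{proof}

\section{Star 2-connectedness}
\subsection{Counting in dense graphs}

\begin{proposition}\label{pr:dense}
Let $p\geq1/2$.
Then a.a.s.\ no graph $\Gamma\setminus\st(a)$ has two nontrivial components.
If $nq\to0$ or $nq\to\infty$, then a.a.s.\ $\Gamma$ has no star-cut-vertex.
\end{proposition}

\begin{proof}
Put $y=nq$, and suppose $b$ and $c$ lie in different components of $\Gamma\setminus\st(a)$.
Then $a,b,c$ are pairwise non-adjacent, and no other vertex is adjacent to both $b$ and $c$ but not to $a$.
Each other vertex has this forbidden pattern independently with probability $p^2q\geq q/4$.
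So the probability that a star-cut-vertex exists is at most
\[n^3q^3(1-q/4)^{n-3}\leq y^3e^{1-y/4},\]
which tends to $0$ when $y\to0$ or $y\to\infty$.

If both components are nontrivial, choose a second vertex $b'$ in the component of $b$ and a second vertex $c'$ in that of $c$.
Now eight edges must be absent: the four from $a$ to $\{b,b',c,c'\}$, and the four from $\{b,b'\}$ to $\{c,c'\}$.
The probability that such a $5$--tuple exists is at most
\[n^5q^8(1-q/4)^{n-5}\leq n^{-3}y^8e^{1-y/4}=O(n^{-3}),\]
because $y^8e^{-y/4}$ is bounded on $[0,\infty)$.
\end{proof}

\subsection{Counting in sparse graphs}\label{se:sparse}
The next lemma says that, up to a constant factor, two nontrivial components are no more likely than the first moment for an isolated edge suggests.
It holds for every $m$, so we can average it over a random $m$.

\begin{lemma}\label{le:two}
There is an absolute constant $K$ such that, for all $m\geq0$ and $p\leq1/2$,
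\[\prob\big(G(m,p)\text{ has at least two nontrivial components}\big)\leq Km^2pq^{2m}.\]
\end{lemma}

\begin{proof}
We show that $K=e^{48}$ works.
If $mp\leq12$, then $q\geq e^{-2p}$ gives $Kq^{2m}\geq1$, and even the probability of having an edge is at most $m^2p$.

Suppose $mp>12$.
The smaller of two nontrivial components has $k$ vertices, where $2\leq k\leq m/2$.
It contains one of the $k^{k-2}$ trees on its vertex set, and it sends no edge to the other $m-k$ vertices.
We have $\binom mk k^{k-2}\leq(em)^k$ and
\[k(m-k)=2m-4+(k-2)(m-k-2)\geq2m-4+(k-2)(m/2-2).\]
So the probability in question is at most
\[\sum_{2\leq k\leq m/2}\binom mk k^{k-2}p^{k-1}q^{k(m-k)}\leq e^2m^2pq^{2m-4}\sum_{k\geq2}\big(empq^{m/2-2}\big)^{k-2}.\]
Since $q\geq1/2$ and $te^{-t/2}$ decreases for $t\geq2$, the ratio of this geometric series is at most $4e\cdot mp\,e^{-mp/2}\leq48e^{-5}<1/2$.
The total is therefore at most $32e^2m^2pq^{2m}$.
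\end{proof}

\begin{proposition}\label{pr:sparse}
Let $p\leq1/2$ and $np\geq\log n+\frac34\log\log n$.
Then a.a.s.\ no graph $\Gamma\setminus\st(a)$ has two nontrivial components.
\end{proposition}

\begin{proof}
Fix $a$ and condition on the edges at $a$.
Then $\Gamma\setminus\st(a)$ is distributed as $G(M,p)$, where $M$ is the number of vertices outside $\st(a)$.
The variable $M$ is binomial with parameters $n-1$ and $q$, so
\[\Expect(q^{2M})=(p+q^3)^{n-1}=\big(1-pq(1+q)\big)^{n-1}\leq e^{1-xq(1+q)}.\]
Apply Lemma~\ref{le:two}, use $M\leq n$, and sum over the $n$ choices of $a$.
The probability that the conclusion fails is at most
\[Kn^3p\,\Expect(q^{2M})\leq eK\,n^2x\,e^{-xq(1+q)}.\]
If $x\geq5\log n$, then $q(1+q)\geq3/4$ and $x\leq n$ show that this is $O(n^{3-15/4})$.
If $x<5\log n$, then $xq(1+q)\geq2x-3xp=2x-o(1)$, so it is
\[O\big(n^2(\log n)e^{-2x}\big)=O\big((\log n)^{-1/2}\big).\qedhere\]
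\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:star}]
For $p\geq1/2$, both assertions are Proposition~\ref{pr:dense}.
For $p\leq1/2$, the first assertion follows from Proposition~\ref{pr:sparse}.
In this case $n\min(p,q)=np>L+\omega$, so by Proposition~\ref{pr:nonexist} there is a.a.s.\ no domination pair, and hence no $\Gamma\setminus\st(a)$ has a one-vertex component.
Thus a.a.s.\ each $\Gamma\setminus\st(a)$ has at most one component.
\end{proof}

\end{document}
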